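# A Short Proof for Computing Data Distributions from Query Selectivities

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $\mathcal Z$ consist of $n$ axis-aligned rectangles in $\mathbb R^d$, each labeled with a selectivity in $[0,1]$. The task is to find a small discrete distribution whose masses in the rectangles fit the labels. Agarwal, Raychaudhury, Sintos, and Yang (ICDT 2024) gave a Monte Carlo algorithm, near-linear in $n$, that returns a distribution of size $O(\delta^{-2})$ whose $\ell_p$ empirical error is within $\delta$ of the optimum, for $p=1,2,\infty$.

We give a short, self-contained proof of their theorem. A greedy rule picks points from a grid of weighted quantiles, and a potential function bounds the error. For $p=1,2$ the algorithm is deterministic and takes $O(n\log n+(n+\delta^{-d})\delta^{-2})$ time. For $p=\infty$ it takes $O((n+\delta^{-d})\delta^{-2}\log n)$ time, and only its last step is randomized.

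## 1 Introduction

Query optimizers compare plans using estimates of *selectivity*, the fraction of a table that a query returns. One way to obtain such estimates is to fit a distribution to the selectivities of past queries. Hu et al. [7] showed that, for many classes of range queries, a good fit generalizes to new queries from the same source. Agarwal, Raychaudhury, Sintos, and Yang [1] then showed that a small, nearly optimal fit can be found in near-linear time.

Their proof has several layers. A binary search guesses the optimal error. Each guess gives a linear program over the cells of an arrangement, which is solved implicitly by multiplicative weights [2]. Each round of that method needs a point of nearly maximum weighted depth. This point is found by sampling $\varepsilon$-approximations, running Chan's algorithm [4] on the samples, and taking a median over repeated trials. A final sampling stage shrinks the output. We keep their idea of collecting one deep point per round, and show that little else is needed.

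**Problem Statement.** A *training set* is a list $\mathcal Z=\{(R_1,s_1),\dots,(R_n,s_n)\}$ of axis-aligned rectangles $R_i\subseteq\mathbb R^d$ and numbers $s_i\in[0,1]$. The numbers need not be consistent with any distribution. A *discrete distribution* $\mathcal D$ is a probability measure with finite support, and its *size* is the number of support points. Writing $s_{\mathcal D}(R)$ for the mass of $R$, define

$$
\mathrm{err}_p(\mathcal D,\mathcal Z)=\frac1n\sum_{i=1}^n|s_i-s_{\mathcal D}(R_i)|^p\quad(p=1,2),\qquad
\mathrm{err}_\infty(\mathcal D,\mathcal Z)=\max_i|s_i-s_{\mathcal D}(R_i)|.
$$

Let $\alpha_p^*$ be the minimum error over discrete distributions of all sizes. It is attained, because the vectors $(s_{\mathcal D}(R_i))_{i\le n}$ form a polytope. Given $\delta\in(0,1)$, we want a distribution of size $O(\delta^{-2})$ and error at most $\alpha_p^*+\delta$. Throughout, $d$ is constant, $n\ge2$, arithmetic operations and comparisons have unit cost, and logarithms in running times are read as at least $1$.

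**Our results.** The main theorem of [1] solves this problem, with probability $1-1/n^{O(1)}$, in time

$$
O\big((n+\delta^{-2}\log^2n+\delta^{-d}\log n)\,\delta^{-2}\log n\log\delta^{-1}\big).\tag{1}
$$

It is proved there for $p=1$ and then extended to $p=2,\infty$. We follow the same order. Section 2 analyzes a greedy rule for $p=1$, and Section 3 implements it with prefix sums on a grid (Theorem 4). Section 4 treats $p=2,\infty$ by changing the weights (Theorem 8). All our running times are within (1).

The proof uses no linear program, binary search, exact depth algorithm, or VC theory. For $p=1,2$ it also needs no randomness and no size reduction. Earlier work is cited for credit only; Section 5 gives the origins of the ingredients.

## 2 Basic Algorithm

Fix $\varepsilon=\delta/4$. Given weights $w=(w_1,\dots,w_n)$ of either sign, the *depth* of a point $x$ is

$$
\Delta(x)=\sum_{i=1}^n w_i\,\mathbf 1(x\in R_i).
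$$

Call a point $q$ *deep* if $\Delta(q)\ge\max_x\Delta(x)-\varepsilon\|w\|_1$. The next section shows how to find one.

### 2.1 Greedy procedure

The algorithm grows a multiset $Q$ of points, initially empty. It maintains the *deficit* $r_i=s_i|Q|-|Q\cap R_i|$ of each rectangle, initially $0$. It runs $T=\lceil\varepsilon^{-2}\rceil$ rounds of the following steps.

1. For each $i$, let $w_i$ be $\varepsilon r_i$ clipped to the interval $[-1,1]$.
2. Add a deep point $q$ to $Q$.
3. For each $i$, add $h_i=s_i-\mathbf 1(q\in R_i)$ to $r_i$.

The output $\tilde{\mathcal D}$ is the uniform distribution on $Q$, counted with multiplicity. Note that $|h_i|\le1$, and that at termination

$$
s_i-s_{\tilde{\mathcal D}}(R_i)=r_i/T.\tag{2}
$$

### 2.2 Analysis

Let $\mathcal D^*$ be optimal for the error function under consideration, and put $e_i=|s_i-s_{\mathcal D^*}(R_i)|$. The first lemma does not depend on how the weights are chosen.

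**Lemma 1.** *In every round, $\sum_i w_ih_i\le\sum_i|w_i|(e_i+\varepsilon)$.*

*Proof.* The maximum depth is at least the mean depth under $\mathcal D^*$, which is $\sum_iw_is_{\mathcal D^*}(R_i)$. Hence

$$
\sum_iw_ih_i=\sum_iw_is_i-\Delta(q)\le\sum_iw_i\big(s_i-s_{\mathcal D^*}(R_i)\big)+\varepsilon\|w\|_1\le\sum_i|w_i|(e_i+\varepsilon).\qquad\square
$$

**Lemma 2.** $\mathrm{err}_1(\tilde{\mathcal D},\mathcal Z)\le\alpha_1^*+2\varepsilon$.

*Proof.* Consider the smoothed absolute value

$$
\phi(z)=\begin{cases}\tfrac12(\varepsilon z^2+1/\varepsilon)&\text{if }|z|\le1/\varepsilon,\\ |z|&\text{otherwise.}\end{cases}
$$

We have $\phi(z)\ge|z|$ by the AM–GM inequality. The derivative $\phi'(z)$ is $\varepsilon z$ clipped to $[-1,1]$. Thus $\phi'$ is $\varepsilon$-Lipschitz and $\phi'(r_i)=w_i$, which gives

$$
\phi(r_i+h_i)\le\phi(r_i)+w_ih_i+\varepsilon/2.
$$

The potential $\Phi=\frac1n\sum_i\phi(r_i)$ starts at $1/(2\varepsilon)$. By Lemma 1 and $|w_i|\le1$, each round raises it by at most $\alpha_1^*+3\varepsilon/2$. At termination, (2) gives

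$$
\mathrm{err}_1(\tilde{\mathcal D},\mathcal Z)\le\frac{\Phi}{T}\le\frac1{2\varepsilon T}+\alpha_1^*+\frac{3\varepsilon}2\le\alpha_1^*+2\varepsilon.\qquad\square
$$

## 3 The Fast Implementation

Steps 1 and 3 take $O(n)$ time, so it remains to implement Step 2.

**Integer coordinates.** We sort the rectangle endpoints once, in $O(n\log n)$ time. They cut axis $k$ into pieces, namely the distinct endpoint values and the open intervals that remain. Number the pieces $0,\dots,N_k$ from left to right, where $N_k\le4n$, and store a representative of each. Membership in $R_i$ depends only on the pieces containing a point's coordinates. We may therefore work in $U=\prod_k\{0,\dots,N_k\}$ and translate back at the end.

The $k$-th side of $R_i$, whether open or closed, becomes a run of integers $[a_{ik},b_{ik})$. For $x\in U$,

$$
\mathbf 1(x\in R_i)=\prod_{k=1}^d\big(\mathbf 1(a_{ik}\le x_k)-\mathbf 1(b_{ik}\le x_k)\big)=\sum_c\pm\mathbf 1(c\le x).\tag{3}
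$$

The sum comes from expanding the product. It runs over the $2^d$ *corners* $c\in\prod_k\{a_{ik},b_{ik}\}$, and $c\le x$ is meant coordinatewise.

**Lemma 3.** *For any weights $w$, a deep point can be found in $O(n+\varepsilon^{-d})$ time.*

*Proof.* On each axis $k$, place a load of $|w_i|$ at both $a_{ik}$ and $b_{ik}$, for every $i$. Mark position $0$ and scan $j=1,\dots,N_k$. Mark $j$ if the load on $(l,j]$ exceeds $\varepsilon\|w\|_1/d$, where $l$ is the latest mark. The total load on an axis is $2\|w\|_1$, so it receives at most $1+2d/\varepsilon$ marks. The points with all coordinates marked thus form a grid $G$ of size $O(\varepsilon^{-d})$. We return a deepest point of $G$.

To see that this point is deep, take any $x\in U$ and round each coordinate down to a mark, obtaining $\bar x\in G$. Each interval $(\bar x_k,x_k]$ has load at most $\varepsilon\|w\|_1/d$. By (3), a rectangle containing exactly one of $x$ and $\bar x$ has an endpoint in one of these $d$ intervals. Therefore $\Delta(\bar x)\ge\Delta(x)-\varepsilon\|w\|_1$.

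To evaluate $\Delta$ on $G$, round the coordinates of every corner up to marks, using one lookup table per axis. Discard corners with a coordinate beyond the last mark. For $x\in G$, this changes no term of (3). In an array indexed by $G$ and initially zero, add $\pm w_i$ at each rounded corner of $R_i$, with its sign from (3). Now $\Delta(x)$ is the sum of the entries at positions $\le x$. Taking prefix sums along each axis in turn computes all these sums. The total time is $O(n+|G|)$. $\square$

Lemma 2 bounds the error, and Lemma 3 bounds the cost of each of the $T=O(\delta^{-2})$ rounds. This proves the main theorem.

**Theorem 4.** *For a training set $\mathcal Z$ of $n$ rectangles in $\mathbb R^d$ and $\delta\in(0,1)$, a deterministic algorithm finds a distribution $\tilde{\mathcal D}$ of size $O(\delta^{-2})$ with $\mathrm{err}_1(\tilde{\mathcal D},\mathcal Z)\le\alpha_1^*+\delta$ in $O(n\log n+(n+\delta^{-d})\delta^{-2})$ time.*

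## 4 Extensions

### 4.1 Other error functions

Lemmas 1 and 3 allow arbitrary weights, so for each error function we need only supply a new Step 1 and a counterpart of Lemma 2.

**$\ell_2$ error.** Keep $T=\lceil\varepsilon^{-2}\rceil$ and use the weights $w_i=r_i$.

**Lemma 5.** *With these weights, $\mathrm{err}_2(\tilde{\mathcal D},\mathcal Z)\le\alpha_2^*+4\varepsilon$.*

*Proof.* Write $\|z\|=(\frac1n\sum_iz_i^2)^{1/2}$ and $\beta=\sqrt{\alpha_2^*}+\varepsilon$. Lemma 1 and Cauchy–Schwarz give $\frac1n\sum_ir_ih_i\le\beta\|r\|$, so

$$
\|r+h\|^2\le\|r\|^2+2\beta\|r\|+1\le(\|r\|+\beta)^2+1.
$$

Since $(a+\sqrt t)^2+1\le(a+\sqrt{t+1})^2$ for $a\ge0$, induction shows that $\|r\|\le\beta t+\sqrt t$ after $t$ rounds. By (2), $\sqrt{\mathrm{err}_2(\tilde{\mathcal D},\mathcal Z)}-\sqrt{\alpha_2^*}\le2\varepsilon$. Now multiply by the sum of the two square roots, which is at most $2$. $\square$

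**$\ell_\infty$ error.** Take $T=\lceil\varepsilon^{-2}\ln(2n)\rceil$. For each $i$, keep two numbers $u_i^+$ and $u_i^-$, initially $1$. Use the weights $w_i=u_i^+-u_i^-$, and multiply $u_i^\pm$ by $1\pm\varepsilon h_i$ at the end of each round.

**Lemma 6.** *With these weights, $\mathrm{err}_\infty(\tilde{\mathcal D},\mathcal Z)\le\alpha_\infty^*+3\varepsilon$.*

*Proof.* All $u_i^\pm$ stay positive, so $W=\sum_i(u_i^++u_i^-)\ge\|w\|_1$. A round adds $\varepsilon\sum_iw_ih_i$ to $W$, and by Lemma 1 this is at most $\varepsilon(\alpha_\infty^*+\varepsilon)W$. We have $\exp(z-z^2)\le1+z\le\exp(z)$ for $|z|\le1/2$. Hence, at termination, every $i$ satisfies

$$
\exp\big(\varepsilon|r_i|-\varepsilon^2T\big)\le\max\{u_i^+,u_i^-\}\le W\le2n\exp\big(\varepsilon(\alpha_\infty^*+\varepsilon)T\big).
$$

Taking logarithms gives $|r_i|/T\le\alpha_\infty^*+2\varepsilon+\ln(2n)/(\varepsilon T)\le\alpha_\infty^*+3\varepsilon$, and (2) finishes the proof. $\square$

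### 4.2 Reducing the size for the $\ell_\infty$ error

For $p=\infty$, the multiset $Q$ is too large by a factor of $O(\log n)$. As in [1], we remove this factor by sampling. The estimate we need is a classical special case of the $\varepsilon$-approximation theorem used there. We include a direct proof.

**Lemma 7.** *Let $\mathcal D'$ be uniform on $m$ independent samples $y_1,\dots,y_m$ from a distribution $\mathcal D$ on $U$. Then $\mathbb E\max_i|s_{\mathcal D'}(R_i)-s_{\mathcal D}(R_i)|\le2\cdot4^d/\sqrt m$.*

*Proof.* Let $\mathcal O_k$ be the finite family of orthants $\{x\in U:x_1\ge c_1,\dots,x_k\ge c_k\}$, with $\mathcal O_0=\{U\}$. For independent uniform signs $\sigma_1,\dots,\sigma_m$, put

$$
M_k=\max_{O\in\mathcal O_k}\Big|\sum_j\sigma_j\mathbf 1(y_j\in O)\Big|.
$$

Let $y_1',\dots,y_m'$ be a second independent sample. Then

$$
m\,\mathbb E\max_i|s_{\mathcal D'}(R_i)-s_{\mathcal D}(R_i)|\le2^d\,\mathbb E\max_{O\in\mathcal O_d}\Big|\sum_j\big(\mathbf 1(y_j\in O)-\mathbf 1(y_j'\in O)\big)\Big|\le2^{d+1}\,\mathbb EM_d.
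$$

The first step uses (3) and Jensen's inequality. For the second, swapping $y_j$ with $y_j'$ shows that multiplying the $j$-th term by $\sigma_j$ preserves the expectation, and then the triangle inequality applies.

Since $\mathbb EM_0\le(\mathbb EM_0^2)^{1/2}=\sqrt m$, it suffices to prove $\mathbb EM_k\le2\,\mathbb EM_{k-1}$. Condition on the samples and number them by decreasing $k$-th coordinate. Let $S_l$ be the vector with entries $\sum_{j\le l}\sigma_j\mathbf 1(y_j\in O)$ for $O\in\mathcal O_{k-1}$. A constraint $x_k\ge c_k$ selects a prefix of the samples, so $M_k\le\max_l\|S_l\|_\infty$, while $M_{k-1}=\|S_m\|_\infty$.

Fix $\lambda>0$ and reveal the signs until the first $l$, if any, with $\|S_l\|_\infty\ge\lambda$. The remainder $Y=S_m-S_l$ is still symmetrically distributed. At least one of $S_l+Y$ and $S_l-Y$ has norm at least $\lambda$, since their average does. Hence $\Pr[M_{k-1}\ge\lambda]\ge\frac12\Pr[M_k\ge\lambda]$. Integrating over $\lambda$ completes the proof. $\square$

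Draw $m=\lceil16^{d+1}\varepsilon^{-2}\rceil$ independent uniform samples from $Q$. By Lemma 7 and Markov's inequality, with probability at least $1/2$ no selectivity moves by more than $\varepsilon$. In that case Lemma 6 bounds the error by $\alpha_\infty^*+4\varepsilon=\alpha_\infty^*+\delta$.

For a constant $\gamma>0$, make $\lceil\gamma\log_2n\rceil$ independent trials, compute the error of each in $O(nm)$ time, and keep the best. This takes $O(n\delta^{-2}\log n)$ time and fails with probability at most $n^{-\gamma}$. Together with Lemmas 3 and 5 and Theorem 4, this gives the full result.

**Theorem 8.** *For a training set $\mathcal Z$ of $n$ rectangles in $\mathbb R^d$, $\delta\in(0,1)$, and $p\in\{1,2,\infty\}$, a distribution $\mathcal D$ of size $O(\delta^{-2})$ with $\mathrm{err}_p(\mathcal D,\mathcal Z)\le\alpha_p^*+\delta$ can be found*

- *for $p=1,2$, deterministically in $O(n\log n+(n+\delta^{-d})\delta^{-2})$ time;*
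- *for $p=\infty$, in $O((n+\delta^{-d})\delta^{-2}\log n)$ time, with probability at least $1-n^{-\gamma}$ for any fixed $\gamma>0$.*

## 5 Related Work

**Fitting selectivities.** The closest work is [1], which contains the only earlier proof of the theorem that we know. Collecting approximately deepest points under signed weights is its idea, as is the best-of-several sampling step in Section 4.2.

**Greedy approximation.** Our weight rules belong to a well-studied family. The $\ell_2$ rule is Welling's herding [13], which Bach, Lacoste-Julien, and Obozinski [3] identified as a Frank–Wolfe method. The function $\phi$ is Huber's loss up to scaling and a shift, and its use is an instance of Nesterov's smoothing [12]. Mirrokni et al. [11] and Combettes and Pokutta [5] build sparse convex combinations from a linear optimization oracle; the latter also treat nonsmooth norms and targets outside the convex set. Lemma 6 is the standard multiplicative-weights calculation [2]. Dual Query [6] similarly weights the queries and adds one record per round. In our setting these general methods still need a fast oracle, which Lemma 3 supplies.

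**Grids and sampling.** Matheny and Phillips [10] use a quantile grid and prefix sums to find a rectangle of nearly maximum discrepancy in a point set. Lemma 3 uses the same device with the roles of points and rectangles exchanged. The rate in Lemma 7 goes back to Kiefer and Wolfowitz [8]. Its proof combines symmetrization with Lévy's reflection argument (see [9] for both), applied one coordinate at a time in the manner of multiparameter maximal inequalities [14].

## 6 Conclusion and future work

The main theorem of [1] follows from two observations. A deep point raises a smoothed error by little more than the optimum, and a quantile grid always contains a deep point. We have not revisited the other results of [1], namely the hardness theorems, the extension to semi-algebraic ranges, and the remark giving a different trade-off in $\delta$.

Lemmas 1, 2, 5, and 6 hold for arbitrary ranges, whereas the grid is specific to rectangles. Is there an equally simple way to find deep points for balls or halfspaces? It would also be interesting to find a weight rule for the $\ell_\infty$ error that needs only $O(\delta^{-2})$ rounds, which would remove the last use of randomness.
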